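\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Point bases and products of complete ideals]
{Point bases and products of finitely supported\\ complete ideals in a regular local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

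\begin{abstract}
Let $(R,\m)$ be a regular local ring with infinite residue field. In dimension two, Enriques' inequalities describe the point bases of ideals, and Zariski's theorem says that products of complete ideals are complete. We extend both theorems to every dimension, for constellations of rational infinitely near points in which the points proximate to each point are linearly independent or collinear. Every complete ideal on such a constellation satisfies the Hoskin--Deligne formula and has a normal Cohen--Macaulay Rees algebra, and we compute the exponents in its Lipman factorization. We deduce a numerical characterization of the weighted Enriques diagrams that occur as point bases in some regular local ring. The product theorem holds for a larger class of ideals, which in dimension three is the largest possible. For an arbitrary chain of $n$ rational quadratic transformations, we prove that the special $*$-simple ideal has order at most the Fibonacci number $F_{n+1}$, and we show that it need not be normal.
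\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a regular local ring of dimension $d\ge 2$, with $k$ infinite. For $d=2$ the complete $\m$-primary ideals of $R$ are well understood. Their point bases are the solutions of the proximity inequalities of Enriques. Their products are complete, they factor uniquely, their colengths and numbers of generators are read off from the point basis, and their Rees algebras are Cohen--Macaulay; see \cite[Appendix~5]{ZS}, \cite[Chapter~14]{SH} and \cite{CGM}.

For $d\ge3$, Lipman \cite{L} recovers unique factorization for finitely supported complete ideals. He must allow negative exponents, and replace $IJ$ by its completion $I*J$. His theorem does not say which point bases occur, when $IJ$ is complete, or what the factors and exponents are. Much of the later work on these problems concerns monomial ideals. Campillo, Gonzalez-Sprinberg and Lejeune-Jalabert \cite{CGL} determine the point bases of finitely supported monomial ideals. Heinzer, Kim and Toeniskoetter \cite{HKT} determine the number of generators and the factorization of a complete monomial ideal with linearly ordered base points. We treat these problems without a monomial hypothesis, and $R$ need not contain a field.

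\begin{definition}\label{tame}
A {\bf point} is a $d$-dimensional regular local ring $T$ obtained from $R$ by finitely many local quadratic transformations. It is {\bf rational} if its residue field is $k$. A {\bf constellation} is a finite set $\Gamma$ of rational points that contains the whole quadratic sequence from $R$ to each of its members.

For $T\in\Gamma$, let $E_T\cong\mathbb P^{d-1}_k$ be the exceptional divisor of the blowup of $\m_T$. Let $\Prox(T)$ be the set of points of $\Gamma$ {\bf proximate} to $T$, that is, lying on $E_T$ or on a strict transform of $E_T$. A linear subspace of $E_T$ {\bf passes through} such a point if its strict transform contains the point. The set $\Prox(T)$ is
\begin{enumerate}
\item {\bf collinear} if some line passes through all its points;
\item {\bf independent} if passing through all its points imposes $|\Prox(T)|$ independent conditions on hyperplanes.
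\end{enumerate}
We call $\Gamma$ {\bf tame} if each $\Prox(T)$ is collinear or independent.
\end{definition}

Every constellation in dimension two is tame. In any dimension, so is every constellation with $|\Prox(T)|\le3$ for all $T$. If $d\ge 2|\Gamma|$, then a constellation chosen generally subject to any prescribed proximity relations is tame. Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be a tame constellation.
\begin{enumerate}
\item Nonnegative integers $(r_T)_{T\in\Gamma}$ form the point basis of a finitely supported ideal if and only if
\begin{equation}\label{enr}
r_T\ \ge \sum_{S\in\Prox(T)}r_S
\end{equation}
whenever $\Prox(T)$ is collinear, and
\begin{equation}\label{two}
r_T\ \ge\ \sum_{S\in F}r_S\qquad\text{for all }F\subseteq\Prox(T)\text{ with }|F|\le2
\end{equation}
whenever $\Prox(T)$ is independent.
\item The product of any two complete ideals with base points in $\Gamma$ is complete.
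\item If $I\ne R$ is a complete ideal with base points in $\Gamma$ and point basis $(r_T)$, then
\[
\mu(I)=\binom{r_R+d-1}{d-1},\qquad \lambda(R/I)=\sum_{T\in\Gamma}\binom{r_T+d-1}{d},
\]
and the Rees algebra $R[It]$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Here $\mu$ is the minimal number of generators and $\lambda$ is length. The {\bf Enriques diagram} of a constellation is its rooted tree together with its proximity relation. If the dimension is left free, the problem of which point bases occur has a complete answer.

\begin{theorem}\label{diagrams}
An Enriques diagram with $n$ vertices and nonnegative integer weights is the point basis of a finitely supported ideal, on a constellation over some regular local ring, if and only if \eqref{two} holds at every vertex. In that case it is the point basis of a normal ideal in every regular local ring of dimension at least $2n$ with infinite residue field.
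\end{theorem}

In Section~\ref{products} we prove a product theorem for a class of ideals that we call Zariski ideals. We show that for $d=3$ this class cannot be enlarged. Theorems~\ref{main} and \ref{diagrams} are proved in Section~\ref{bases}.

In Section~\ref{special} we compute Lipman's exponents on a tame constellation and decide when negative ones occur. For these constellations this answers the question in \cite[Remark~2.7]{HKT}, and the question of Heinzer and Kim on linearly ordered base points \cite[Question~3.2(1),(2)]{HK}. We also prove that the Fibonacci numbers found for monomial chains in \cite[Corollary~5.13]{HKT} are sharp bounds for all chains of rational points in all dimensions.

We do not obtain a criterion for an arbitrary constellation in a fixed dimension. Already for $d=3$ that problem includes deciding which linear systems of plane curves are free of unassigned base points, and numerical effectivity is not enough \cite{CGL}.

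The closest earlier work on products is that of Conca, De Negri and Rossi \cite{CDR}, who study homogeneous ideals. Proposition~\ref{linear} is a local version of their Proposition~3.5, with a different proof. D'Cruz \cite{DC} studies the Hoskin--Deligne formula and the completeness of $\m I$ for finitely supported ideals. For ordinary fat points, the regularity bounds behind Section~\ref{bases} are classical \cite{CTV}. We obtain them for infinitely near points from the subadditivity of regularity for finite schemes, cf.\ \cite{CH}.

\section{Preliminaries}

All regular local rings are assumed to have infinite residue field. We write $T\prec S$ if $S$ is infinitely near to $T$, allowing $S=T$. Let $I$ be an ideal of finite colength and order $r$. If $S$ is in the first neighborhood of $R$ and $\m S=xS$, the {\bf transform} of $I$ is $I^S=x^{-r}IS$. Later transforms are defined by iteration, and $\overline{I^T}$ is the {\bf complete transform}. The {\bf point basis} of $I$ is the family $r_T=\ord_T I^T$, and the {\bf base points} are those $T$ with $r_T>0$. The ideal is {\bf finitely supported} if it has finitely many base points.

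\begin{fact}\label{lipman}
We use the following results of Lipman \cite[1.9, 1.10, 1.22, 2.1--2.3, 2.5]{L}.
\begin{enumerate}
\item No base points of dimension less than $d$ occur for a finitely supported ideal. Transforms respect products, so point bases add. The ideals $I$ and $\overline I$ have the same point basis.
\item Let $R=R_0\subset\dots\subset R_n=T$ be a quadratic sequence of points. The {\bf special $*$-simple ideals} $P_{R_iT}$ are determined as follows. We have $P_{TT}=\m_T$. For $i<n$, consider the complete ideals of $R_i$ whose only base point in the first neighborhood is $R_{i+1}$, and whose complete transform there is $P_{R_{i+1}T}$. The one of least order is $P_{R_iT}$.
\item For each finitely supported complete ideal $I$ there are unique integers $n_T$, almost all zero, such that $I\prod_{n_T<0}P_{RT}^{-n_T}$ and $\prod_{n_T>0}P_{RT}^{n_T}$ have the same completion.
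\end{enumerate}
\end{fact}

\begin{setting}\label{set}
Let $\cS$ be a finite set of points in the first neighborhood of $R$, and let $J_S\subseteq S$ be an ideal of finite colength for each $S\in\cS$. Choose a regular system of parameters $x,y_1,\dots,y_{d-1}$ of $R$ with $\m S=xS$ for all $S\in\cS$. Put
\[
B=R[\m/x],\qquad A=\prod_{S\in\cS}S/J_S .
\]
Then $B/xB=k[u]$ is the polynomial ring in the images $u_i$ of the $y_i/x$. The map $B\to A$ is surjective, and $A$ has finite length over $R$. For $t\ge0$ let $A_t$ and $N_t$ be the image and the kernel of
\[
\varphi_t:\m^t\longrightarrow A,\qquad f\longmapsto f/x^t .
\]
We have $A_t\subseteq A_{t+1}$, and $A_t=A$ for large $t$.
\end{setting}

\begin{lemma}\label{kernel}
Let $I$ be finitely supported of order $r$. In Setting~\ref{set}, assume that $\cS$ contains the base points of $I$ in the first neighborhood and that $J_S=\overline{I^S}$. Then $\overline I=N_r$.
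\end{lemma}

\begin{proof}
The inclusion $\overline I\subseteq N_r$ is clear. Let $f\in N_r$, and let $V$ be a valuation ring that birationally dominates $R$. Then $V$ dominates a local ring $S$ of the blowup of $\m$. If $S\in\cS$, then $f\in\overline{IS}$. Otherwise $IS=\m^rS$. In both cases $f\in IV$, so $f\in\overline I$.
\end{proof}

\begin{definition}\label{virtual}
Let $\Gamma$ be a constellation. A {\bf weighting} is a family $a=(a_T)_{T\in\Gamma}$ of nonnegative integers. Starting from the maximal points of $\Gamma$, define
\[
H_T(a)=\m_T^{a_T}\cap\bigcap_S\m_T^{a_T}H_S(a)\ \subseteq\ T,
\]
where $S$ runs over the points of $\Gamma$ in the first neighborhood of $T$.

Let $h\in\m_T\setminus\m_T^2$. Its strict transform $h_S$ at a point $S\succ T$ is a unit or a regular parameter. Let $\Gamma_h$ be the set of points $S\succ T$ of $\Gamma$ where it is a regular parameter. The same recursion, applied to the regular local rings $S/h_SS$ with $S\in\Gamma_h$, defines ideals $H^h_S(a)\subseteq S/h_SS$.
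\end{definition}

\begin{remark}\label{virtrem}
We have $H_T(a)H_T(b)\subseteq H_T(a+b)$, and $H_T(b)\subseteq H_T(a)$ if $a\le b$. The same holds for $H_T^h$, and the image of $H_T(a)$ in $T/hT$ lies in $H^h_T(a)$. By Lemma~\ref{kernel} and induction, a complete ideal with base points in $\Gamma$ and point basis $r$ equals $H_R(r)$.
\end{remark}

\section{Products of complete ideals of minimal type}\label{products}

Fix $x\in\m\setminus\m^2$, and put $R'=R/xR$ and $\m'=\m R'$. For an $\m$-primary ideal $I$ of order $r$ consider the conditions
\begin{equation}\label{lin}
I+x\m^{r-1}=\m^r\qquad\text{and}\qquad \m I:x=I .
\end{equation}
The first says that $IR'=\m'^r$. The second says that $\m I\cap xR=xI$.

\begin{proposition}\label{linear}
If $I$ and $J$ satisfy \eqref{lin}, then so does $IJ$. An ideal that satisfies \eqref{lin} is contracted from $R[\m/x]$.
\end{proposition}

\begin{proof}
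Let $r$ and $s$ be the orders of $I$ and $J$. Clearly $IJR'=\m'^{r+s}$. We must show that the natural surjection of $R'$-modules
\[
\pi: M=\m IJ/xIJ\longrightarrow\m'^{r+s+1}
\]
is injective. Write $\m=(x,y_1,\dots,y_{d-1})$. For each monomial $\alpha$ of degree $r$ in the $y_i$, choose $f_\alpha\in I$ congruent to $\alpha$ modulo $x$. Choose $g_\beta\in J$ likewise for the monomials $\beta$ of degree $s$. The ideal $I$ is generated by the $f_\alpha$ and $I\cap xR$, and $\m(I\cap xR)\subseteq xI$. The same is true for $J$. Hence $M$ is generated by the classes of the elements $y_if_\alpha g_\beta$.

If $y_i\alpha=y_j\alpha'$, then $y_if_\alpha-y_jf_{\alpha'}\in\m I\cap xR=xI$. So the class of $y_if_\alpha g_\beta$ does not change when $y_i$ is exchanged with a variable occurring in $\alpha$, and likewise for $\beta$. These exchanges generate all permutations of the $r+s+1$ factors. The class therefore depends only on $w=y_i\alpha\beta$; call it $e_w$.

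For every monomial $v$ of degree $r+s$ we have $y_ie_{y_jv}=y_je_{y_iv}$. Since the $y_i$ form a regular sequence in $R'$, the relations of this form generate all relations among the monomial generators of $\m'^{r+s+1}$. Thus $w\mapsto e_w$ defines an inverse of $\pi$.

The ideal $\m$ satisfies \eqref{lin}, hence so does every $\m^nI$. If $f\in IR[\m/x]\cap R$, then $x^nf\in\m^nI$ for some $n$. Canceling one factor $x$ at a time gives $f\in I$.
\end{proof}

\begin{lemma}\label{inverse}
In Setting~\ref{set}, let $r\ge1$. Then $\m N_r:x=N_r$, and the following are equivalent:
\begin{enumerate}
\item $A_{r-1}=A$.
\item $N_r+x\m^{r-1}=\m^r$.
\item The polynomials in $k[u]$ of degree less than $r$ span $A/xA$.
\end{enumerate}
If these hold, then $N_r$ has order $r$, its transform at $S\in\cS$ is $J_S$, and it has no other base point in the first neighborhood.
\end{lemma}

\begin{proof}
If $xf\in\m N_r$, then $f\in\m^r$ and $\varphi_r(f)=\varphi_{r+1}(xf)=0$. This proves the first assertion.

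Item~2 says that $A_{r-1}=A_r$. This makes $A_{r-1}$ a $B$-submodule of $A$ containing $1$, so item~2 is equivalent to item~1. Items~1 and 3 are equivalent by Nakayama's lemma, since $\m A=xA$.

Assume item~2. Then $N_rR'=\m'^r$, so $N_r$ has order $r$. By induction, $\m^t=\m^{t-r}N_r+x^{t-r}\m^r$ for $t\ge r$. Intersecting with $N_t$ gives $N_t=\m^{t-r}N_r$. Hence the kernel $\bigcup_tx^{-t}N_t$ of $B\to A$ equals $x^{-r}N_rB$. This gives the transforms at all localizations of $B$. At any other point $S$ of the first neighborhood we have $\m S=zS$ with $x/z\in\m_S$. Dividing item~2 by $z^r$ shows that the transform is $S$.
\end{proof}

Let $I\ne R$ be finitely supported and complete of order $r$, and write $I=N_r$ as in Lemma~\ref{kernel}. The equality $\m I:x=I$ gives $I:x=I:\m$. Hence the Cohen--Macaulay type of $R/I$ is
\begin{equation}\label{type}
\lambda\big((I:x)/I\big)=\lambda(R'/IR')\ \ge\ \lambda(R'/\m'^r)=\binom{r+d-2}{d-1}.
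\end{equation}
Equality holds if and only if the conditions of Lemma~\ref{inverse} hold. In particular, those conditions do not depend on the choice of $x$.

\begin{definition}
The ideal $I$ has {\bf minimal type} if equality holds in \eqref{type}. A {\bf Zariski ideal} is a finitely supported complete ideal whose complete transform at every base point has minimal type. The unit ideal is included.
\end{definition}

For $d=2$ the ring $R'$ is a discrete valuation ring, so every complete $\m$-primary ideal is a Zariski ideal.

\begin{theorem}\label{product}
Transforms and products of Zariski ideals are Zariski ideals; in particular they are complete. If $I\neq R$ is a Zariski ideal with point basis $(r_T)$, then
\[
\mu(I)=\binom{r_R+d-1}{d-1},\qquad \lambda(R/I)=\sum_T[T/\m_T:k]\binom{r_T+d-1}{d}.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{kernel} and \ref{inverse} give $I^S=\overline{I^S}$ for $S$ in the first neighborhood. So $I^S$ is a Zariski ideal, and by iteration so is every transform.

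Let $I$ and $J$ be proper Zariski ideals. We use induction on the number of base points of $IJ$. Let $\cS$ be the set of those in the first neighborhood, and choose $x$ as in Setting~\ref{set}. Both $I$ and $J$ satisfy \eqref{lin}. By Proposition~\ref{linear}, $IJ$ satisfies \eqref{lin} and is contracted from $B$. By induction $(IJ)^S=I^SJ^S$ is a Zariski ideal for each $S\in\cS$. Thus $IJB$ is locally complete, hence complete, and so is its contraction $IJ$. Finally $IJ$ has minimal type by \eqref{lin}.

Put $r=r_R$. By \eqref{lin},
\[
\mu(I)=\lambda\big((\m I:x)/\m I\big)=\lambda(R'/\m IR')=\lambda(R'/\m'^{r+1}).
\]
Since $\varphi_r$ is surjective, $\m^r/I\cong\prod_SS/I^S$. The formula for $\lambda(R/I)$ follows by induction.
\end{proof}

In dimension three no larger class has these properties.

\begin{theorem}\label{maximal}
Let $d=3$. Let $\mathcal K$ be a collection of finitely supported complete ideals of the points $T\succ R$ such that
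\begin{enumerate}
\item $\mathcal K$ is closed under complete transforms and under ordinary products of ideals of the same ring;
\item $\mathcal K$ contains $(x,y,z^2)T$ for every point $T$ and every regular system of parameters $x,y,z$ of $T$.
\end{enumerate}
Then every member of $\mathcal K$ is a Zariski ideal. The Zariski ideals themselves form such a collection.
\end{theorem}

\begin{proof}
The ideal $(x,y,z^2)$ has type one, and its only other proper transform is a maximal ideal. So the last assertion follows from Theorem~\ref{product}.

For the first, it suffices to show that each proper $I\in\mathcal K$ has minimal type. We may assume $I\subset R$. Write $I=N_r$ as in Lemma~\ref{kernel}, with $\m=(x,y,z)$, and choose $s\ge1$ with $A_{r+s-1}=A$. Choose $c_1,\dots,c_s\in R$ with distinct residues, and put
\[
Q=\prod_{i=1}^s(x,\,y-c_iz,\,z^2),\qquad g=\prod_{i=1}^s(y-c_iz).
\]
Then $IQ$ is complete. The base points of $Q$ other than $R$ are $s$ points on the line $x=0$ of $E_R$, and none of them is a base point of $I$.

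Let $w\in\m^r$. Choose $c\in\m^{r+s-1}$ with $\varphi_{r+s-1}(c)=\varphi_{r+s}(wg)$. Then $wg-xc$ lies in $N_{r+s}$, and its form of degree $r+s$ vanishes at those $s$ points. Lemma~\ref{kernel}, applied to $IQ$, gives $wg-xc\in IQ$. Since $QR'\subseteq gR'+\m'^{s+1}$, we obtain $wg\in gIR'+\m'^{r+s+1}$ in $R'$. Thus $w\in IR'+\m'^{r+1}$. Nakayama's lemma gives $IR'=\m'^r$.
\end{proof}

The next lemma is what allows us to construct Zariski ideals one point at a time.

\begin{lemma}\label{restrict}
Let $\Gamma$ be a constellation and $T\in\Gamma$. Let $J\subseteq T$ be a Zariski ideal with base points in $\Gamma$ and point basis $r$. For $h\in\m_T\setminus\m_T^2$, the image of $J$ in $T/hT$ is $H^h_T(r)$.
\end{lemma}

\begin{proof}
One inclusion is in Remark~\ref{virtrem}. For the other, we may assume that $t=r_T$ is positive and that the lemma holds at all later points. Use Setting~\ref{set} over $T$, with $\cS$ the set of points of $\Gamma$ in the first neighborhood and $J_S=J^S$.

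Let $f\in\m_T^t$ represent an element of $H^h_T(r)$. For each $S\in\cS$ we have $f/x^t\in J^S+(h/x)S$. This holds by induction if $S\in\Gamma_h$, and otherwise $h/x$ is a unit of $S$. Therefore
\[
\varphi_t(f)\in(h/x)A=(h/x)A_{t-1}=\varphi_t(h\m_T^{t-1}),
\]
and $f\in J+hT$.
\end{proof}

\section{Point bases and proximity}\label{bases}

\begin{setting}\label{setW}
Let $\Gamma$ be a constellation and $T\in\Gamma$. Let $\cS$ be the set of points of $\Gamma$ in the first neighborhood of $T$, and fix $x\in\m_T$ as in Setting~\ref{set}. For $S\in\cS$, the element $x$ is a regular parameter of $S$ defining $E_T$, and $S/xS$ is a localization of $k[u]$. For a weighting $a$ let $W(a)$ be the ideal of those $F\in k[u]$ that lie in $H^x_S(a)$ for all $S\in\cS$. It depends only on the weights on $\Prox(T)$, and $W(a)W(b)\subseteq W(a+b)$.

Call $K\subseteq\Prox(T)$ {\bf initial} if it contains every point of $\Prox(T)$ that precedes one of its points. For such $K$ let $W_K=W(a)$, where $a$ is $1$ on $K$ and $0$ elsewhere. Let $\rho(K)$ be the least $\rho\ge0$ such that the polynomials of degree less than $\rho$ span $k[u]/W_K$. Thus $\rho(K)=0$ only if $K$ is empty.
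\end{setting}

\begin{lemma}\label{rho}
We have $\rho(K)\le|K|$. If $\Prox(T)$ is independent, then also $\rho(K)\le2$.
\end{lemma}

\begin{proof}
Let $S$ be maximal in $K$, and let $F\in W_{K\setminus\{S\}}$. Dividing $F$ by one exceptional parameter for each point of $K$ that precedes $S$ gives a regular function at $S$ on the strict transform of $E_T$. We have $F\in W_K$ if and only if this function vanishes at $S$. As $S$ is rational, this is at most one linear condition. Hence $\dim_kk[u]/W_K\le|K|$. The images of the polynomials of degree less than $\rho$ increase strictly with $\rho$ until they fill this algebra, so $\rho(K)\le|K|$.

If $F$ has degree at most one, these successive quotients are its strict transforms. So $F\in W_K$ if and only if the corresponding hyperplane passes through $K$. If $\Prox(T)$ is independent, such polynomials therefore span a subspace of dimension $|\Prox(T)|$ in $k[u]/W_{\Prox(T)}$. They span this algebra, and hence its quotient $k[u]/W_K$.
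\end{proof}

\begin{definition}
A weighting $r$ is {\bf admissible} if $r_T\ge r_S$ whenever $T\prec S$, and if for every $T\in\Gamma$
\[
r_T\ \ge\ \sum_{j\ge1}\rho(K_j),\qquad\text{where }K_j=\{S\in\Prox(T)\mid r_S\ge j\}.
\]
The first condition ensures that the sets $K_j$ are initial.
\end{definition}

\begin{theorem}\label{exist}
Let $r$ be an admissible weighting of an arbitrary constellation. Then $H_R(r)$ is a Zariski ideal with point basis $r$.
\end{theorem}

\begin{proof}
We may assume $r_R>0$. Use Setting~\ref{setW} with $T=R$. By induction, $J_S=H_S(r)$ is a Zariski ideal with the prescribed point basis for each $S\in\cS$. Lemma~\ref{restrict}, applied in $S$ with $h=x$, shows that $A/xA=k[u]/W(r)$. Moreover $W(r)\supseteq\prod_jW_{K_j}$.

Every monomial of degree $\rho(K_j)$ is the part of highest degree of an element of $W_{K_j}$. Multiplying such elements, we see that every monomial of degree $\sum_j\rho(K_j)$ is congruent modulo $W(r)$ to a polynomial of smaller degree. So the polynomials of degree less than $r_R$ span $A/xA$.

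By Lemma~\ref{inverse}, the ideal $H_R(r)=N_{r_R}$ has order $r_R$ and transforms $J_S$, so its point basis is $r$. It is complete by Lemma~\ref{kernel}, and it has minimal type.
\end{proof}

\begin{theorem}\label{CM}
If $r\ne0$ is admissible and $I=H_R(r)$, then $\mathcal R=R[It]$ is normal and Cohen--Macaulay.
\end{theorem}

\begin{proof}
Normality follows from Theorems~\ref{exist} and \ref{product}. For a family $a$ of integers write $a^+_T=\max(a_T,0)$. Multiples of an admissible weighting are admissible. So is $(r-1)^+$, since passing to it removes the term $\rho(K_1)$ from the sum, and this term is positive unless the sum is zero. Hence $(nr-d+1)^+$ is admissible for all $n\ge0$.

Let $X\to\Spec R$ be obtained by blowing up all points of $\Gamma$. Put $\OO_X(a)=\OO_X(-\sum a_TE_T^*)$, where $E^*_T$ is the total transform of $E_T$. We claim that if $a^+$ is admissible and all $a_T\ge1-d$, then
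\begin{equation}\label{van}
H^0(X,\OO_X(a))=H_R(a^+)\qquad\text{and}\qquad H^i(X,\OO_X(a))=0\quad(i>0).
\end{equation}
Let $X_1$ be the blowup of $\m$. By induction and the projection formula, $\OO_X(a)$ has no higher direct images on $X_1$, and its direct image is the kernel of a surjection $\OO_{X_1}(a_R)\to A=\prod_SS/H_S(a^+)$. Since $a_R\ge1-d$, the sheaf $\OO_{X_1}(a_R)$ has no higher cohomology, and its module of sections is $\m^{a_R^+}$. This module maps onto $A$: if $a_R\le0$ then $A=0$, and otherwise Theorem~\ref{exist} applies. This proves \eqref{van}.

Let $Y=\Proj\mathcal R$. Since $I\OO_X=\OO_X(r)$, there is a projective birational morphism $f:X\to Y$, and $f_*\OO_X=\OO_Y$ by normality. Applying \eqref{van} to $a=nr$ for large $n$ gives $R^if_*\OO_X=0$ for $i>0$. Thus for all $n\ge0$ the sheaf $\OO_Y(n)$ has sections $I^n$ and no higher cohomology.

Write $E$ for the closed fiber of $X$ or of $Y$. By duality \cite[p.~188]{L2}, the module $H^i_E(Y,\OO_Y(-n))=H^i_E(X,\OO_X(-nr))$ is the Matlis dual of $H^{d-i}(X,\OO_X(nr)\otimes\omega_X)$. Here $\omega_X=\OO_X(1-d)$. By \eqref{van} this module vanishes for $i<d$ and $n>0$.

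Let $\mathfrak M$ be the homogeneous maximal ideal of $\mathcal R$. The sequence of Sancho de Salas \cite{L3} is the exact sequence
\[
\cdots\to H^i_{\mathfrak M}(\mathcal R)_n\to H^i_\m(\mathcal R_n)\to H^i_E(Y,\OO_Y(n))\to H^{i+1}_{\mathfrak M}(\mathcal R)_n\to\cdots .
\]
For $n\ge0$ the middle map is an isomorphism for all $i$. For $n<0$ we have $\mathcal R_n=0$ and $H^i_E(Y,\OO_Y(n))=0$ for $i<d$. Hence $H^i_{\mathfrak M}(\mathcal R)=0$ for $i\le d$, and $\mathcal R$ is Cohen--Macaulay.
\end{proof}

Since $\sum_j|K_j|=\sum_{S\in\Prox(T)}r_S$, Lemma~\ref{rho} gives the following, which needs no assumption on the position of the points.

\begin{corollary}
On any constellation, a weighting that satisfies \eqref{enr} at every point is the point basis of a Zariski ideal with normal Cohen--Macaulay Rees algebra.
\end{corollary}

The necessary conditions come from lines, as in \cite{CGL}. We include the proof.

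\begin{lemma}\label{lines}
Let $r$ be the point basis of an ideal $I$ with base points in a constellation $\Gamma$, and let $T\in\Gamma$.
\begin{enumerate}
\item If a line $L\subseteq E_T$ passes through all points of an initial set $K\subseteq\Prox(T)$, then $r_T\ge\sum_{S\in K}r_S$.
\item The inequalities \eqref{two} hold at $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1 we may assume that $r_T>0$ and $K\ne\emptyset$. The forms of degree $r_T$ of the elements of $I^T$ have finitely many common zeros, so one of them does not vanish on $L$. Its dehomogenization $F$ lies in $W(r)$. Let $p\in L$. The points of $K$ over $p$ form a chain, and the maximal ideal of each of them generates the maximal ideal of $\OO_{L,p}$. Hence the order of $F|_L$ at $p$ is at least the sum of their weights. Sum over $p$.

For item~2, a line through one point shows that weights do not increase along quadratic sequences. List $\Prox(T)$ by decreasing weight, with each point after its predecessors. The first two entries form an initial set. They are two points of $E_T$, or a point and a tangent direction, so a line passes through them. Item~1 now gives \eqref{two}.
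\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequalities of item~1 are necessary by Lemma~\ref{lines}. Suppose that $r$ satisfies them. Then weights do not increase along quadratic sequences. If $\Prox(T)$ is collinear, then $\sum_j\rho(K_j)\le\sum_j|K_j|\le r_T$. If it is independent, Lemma~\ref{rho} gives
\[
\sum_j\rho(K_j)\ \le\ \sum_j\min(|K_j|,2)\ =\ \max_{|F|\le2}\ \sum_{S\in F}r_S\ \le\ r_T .
\]
So $r$ is admissible, and Theorem~\ref{exist} proves item~1. By Remark~\ref{virtrem}, every complete ideal with base points in $\Gamma$ is $H_R(r)$ for an admissible $r$. Items~2 and 3 follow from Theorems~\ref{product}, \ref{exist} and \ref{CM}.
\end{proof}

By \cite[Theorem~2.1]{CGM}, Enriques diagrams are characterized by three rules. A vertex is proximate only to vertices that strictly precede it. It is proximate to its immediate predecessor. If it is proximate to $T$, then so is every vertex strictly between it and $T$. We refine the induction used there.

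\begin{proposition}\label{realize}
If $d\ge2n$, then every Enriques diagram with $n$ vertices is the diagram of a constellation over $R$ in which every $\Prox(T)$ is independent.
\end{proposition}

\begin{proof}
Suppose that all vertices except one leaf have been realized by such a constellation, and let $Q$ be the point that is to precede the leaf. Let $\Pi_0$ be the set of points to which $Q$ is proximate. The new point is to be proximate to $Q$ and to the points in a given subset $\Pi\subseteq\Pi_0$.

The equations $h_T\in Q$ of the strict transforms of the $E_T$, for $T\in\Pi_0$, are part of a regular system of parameters. They define linearly independent hyperplanes $D_T\subset E_Q$, and a point of $E_Q$ is proximate to $T$ exactly when it lies on $D_T$. The linear space $\Lambda=\bigcap_{T\in\Pi}D_T$ has dimension $d-1-|\Pi|>n$.

For $T\in\Pi\cup\{Q\}$ let $V_T$ be the space of linear forms on $E_T$ whose hyperplanes pass through the current set $\Prox(T)$. It has dimension $d-|\Prox(T)|$. The forms in $V_Q$ cut out a linear space $L_Q\subset E_Q$ of dimension $|\Prox(Q)|-1$. Let $T\in\Pi$. The hyperplanes of $V_T$ pass through $Q$, so the strict transforms of a basis of $V_T$ are part of a regular system of parameters of $Q/h_TQ$. Their leading forms cut out a linear space $L_T\subseteq D_T$ of dimension $|\Prox(T)|-2$.

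All these spaces have dimension less than $n$. Since $k$ is infinite, a general rational point of $\Lambda$ lies on none of them, and on no $D_T$ with $T\in\Pi_0\setminus\Pi$. Such a point is new, because it is not on $L_Q$. It has the required proximities, and it imposes a new condition on each $V_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diagrams}]
Necessity is item~2 of Lemma~\ref{lines}. Conversely, realize the diagram as in Proposition~\ref{realize}. The proof of Theorem~\ref{main} shows that a weighting satisfying \eqref{two} everywhere is admissible. Apply Theorems~\ref{exist} and \ref{product}.
\end{proof}

\begin{remark}
(1) The dimension in Theorem~\ref{diagrams} must be allowed to grow. By B\'ezout's theorem, a finitely supported ideal of order two has at most $2^{d-1}$ base points in the first neighborhood.

(2) If $|\Prox(T)|=3$, let $L$ be the line through an initial pair. Either $L$ passes through the third point, or some hyperplane containing $L$ misses it. Thus $\Gamma$ is tame whenever $|\Prox(T)|\le3$ for all $T$.

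(3) With four proximate points, a complete ideal need not be a Zariski ideal. For $d=3$ the complete ideal $I=(xy,z^2)+\m^3$ of \cite[Example~3.3]{CDR} has four base points besides $R$. The element $xyz$ is integral over $(x,y,z^2)I$ and does not lie in it.
\end{remark}

\section{Special $*$-simple complete ideals}\label{special}

Let $\Gamma$ be tame. If $\Prox(T)$ is collinear, put $C(T)=\Prox(T)$. Otherwise let $C(T)$ consist of the points of $\Prox(T)$ in the first or second neighborhood of $T$.

\begin{theorem}\label{exponents}
Let $I$ be a complete ideal with base points in a tame constellation $\Gamma$ and point basis $r$.
\begin{enumerate}
\item Lipman's exponents are $n_T=r_T-\sum_{S\in C(T)}r_S$, and the equality
\[
I\prod_{n_T<0}P_{RT}^{-n_T}=\prod_{n_T>0}P_{RT}^{n_T}
\]
holds with ordinary products.
\item The exponents are nonnegative for every such $I$ if and only if $|C(T)|\le2$ whenever $\Prox(T)$ is not collinear.
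\end{enumerate}
In particular, if $\Gamma$ is linearly ordered, then $I$ is uniquely an ordinary product of special $*$-simple ideals.
\end{theorem}

\begin{proof}
Let $p$ be the point basis of $P_{RU}$, with $U\in\Gamma$. It vanishes off the quadratic sequence from $R$ to $U$, and $p_U=1$. Let $T\ne U$ be on that sequence. By item~2 of Fact~\ref{lipman}, $p_T$ is the least value that Theorem~\ref{main} allows, given the later weights. This value is $\sum_{S\in C(T)}p_S$. Hence the linear function $r_T-\sum_{S\in C(T)}r_S$ takes the value $1$ at $p$ if $T=U$, and $0$ otherwise. Since point bases add, this gives the formula for $n_T$. Both sides of the displayed equality are complete by Theorem~\ref{main}, so item~1 follows.

If the condition of item~2 holds, then $n_T\ge0$ by \eqref{enr} and \eqref{two}. Suppose that it fails at $T$. Give weight $1$ to the maximal points of $\Gamma$, and give each earlier point the least weight that Theorem~\ref{main} allows. All weights are positive, and $r_T$ is the total weight of an initial pair in $\Prox(T)$. This pair is a proper subset of $C(T)$, so $n_T<0$.
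\end{proof}

We now drop the assumption of tameness. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. In the terminology of \cite[Proposition~6.7]{HKT}, the point $R_{i+2}$ of a quadratic sequence is proximate to $R_i$ when there is a change of direction from $R_i$ to $R_{i+2}$.

\begin{theorem}\label{fib}
Let $R=R_0\subset\dots\subset R_n$ be any quadratic sequence of rational points, and let $P=P_{R_0R_n}$. Then
\[
\ord_RP\le F_{n+1}\qquad\text{and}\qquad\m^{F_{n+2}}\subseteq P .
\]
If $R_{i+2}$ is proximate to $R_i$ for $0\le i\le n-2$, then $P$ is a Zariski ideal with point basis $F_{n+1},\dots,F_2,F_1$, and it contains no smaller power of $\m$ than $\m^{F_{n+2}}$.
\end{theorem}

\begin{proof}
Put $Z_n=\m_n$ and $z_n=1$. Given a Zariski ideal $Z_{i+1}\subset R_{i+1}$, use Setting~\ref{set} over $R_i$ with $A=R_{i+1}/Z_{i+1}$, and write $x_i$ for the parameter $x$. Let $z_i$ be the least positive integer for which the conditions of Lemma~\ref{inverse} hold, and let $Z_i=N_{z_i}$. Then $Z_i=H_{R_i}(z)$ is a Zariski ideal. Item~3 of Lemma~\ref{inverse} gives two estimates.
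\begin{enumerate}
\item[(a)] If $\m_{i+1}^s\subseteq Z_{i+1}$, then $z_i\le s$.
\item[(b)] If $R_{i+2}$ is not proximate to $R_i$, then $z_i\le z_{i+1}$. Indeed, Lemma~\ref{restrict} then gives $\m_{i+1}^{z_{i+1}}\subseteq Z_{i+1}+x_iR_{i+1}$.
\end{enumerate}

For $0\le l\le n$ let $v_l=\ord_{R_l}$. Put $e_j=v_l(\m_j)$ for $j\le l$ and $e_j=0$ for $j>l$, and put $\sigma_i=\sum_{j\ge i}e_jz_j$. These numbers depend on $l$. By Definition~\ref{virtual}, an element $f\in R_i$ lies in $Z_i$ if $v_l(f)\ge\sigma_i$ for every $l\ge i$. We always have $e_i\ge e_{i+1}$. If $R_{i+2}$ is proximate to $R_i$, then $x_i\in x_{i+1}\m_{i+2}$, and so $e_i\ge e_{i+1}+e_{i+2}$.

With $N=n-i+1$, we prove by descending induction on $i$ that
\begin{equation}\label{claim}
z_i\le F_N\qquad\text{and}\qquad\sigma_i\le F_{N+1}e_i\quad\text{for every }l .
\end{equation}
The second inequality implies $\m_i^{F_{N+1}}\subseteq Z_i$. The case $i=n$ is clear. For $i<n$, the induction hypothesis and (a) give $z_i\le F_N$. If $i=n-1$, then $\sigma_i=e_i+e_{i+1}\le2e_i$. Let $i\le n-2$. If $R_{i+2}$ is proximate to $R_i$, then
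\[
\sigma_i=e_iz_i+e_{i+1}z_{i+1}+\sigma_{i+2}\le F_Ne_i+F_{N-1}(e_{i+1}+e_{i+2})\le F_{N+1}e_i .
\]
Otherwise (b) gives
\[
\sigma_i=e_iz_i+\sigma_{i+1}\le F_{N-1}e_i+F_Ne_{i+1}\le F_{N+1}e_i .
\]
This proves \eqref{claim}.

Let $p_i$ be the order of $P_i=P_{R_iR_n}$. Suppose that $p_j\le z_j$ for all $j>i$. Then $Z_{i+1}\subseteq P_{i+1}$ by Remark~\ref{virtrem}. So the conditions of Lemma~\ref{inverse} hold with $r=z_i$ for $A=R_{i+1}/P_{i+1}$. This yields a complete ideal of order $z_i$ with transform $P_{i+1}$ and no other base point in the first neighborhood. Fact~\ref{lipman} gives $p_i\le z_i$. Hence $p_0\le F_{n+1}$ and $\m^{F_{n+2}}\subseteq Z_0\subseteq P$.

If each $R_{i+2}$ is proximate to $R_i$, Lemma~\ref{lines} gives $p_i\ge p_{i+1}+p_{i+2}$. Thus $p_i=z_i=F_{n-i+1}$ and $P=Z_0$. Finally, if $n\ge1$ and $x_0^s\in P$, then $s=v_1(x_0^s)\ge p_0+p_1=F_{n+2}$.
\end{proof}

Special $*$-simple ideals of tame chains are normal by Theorem~\ref{main}. For other chains this can fail. The example uses a net of plane cubics with seven infinitely near base points.

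\begin{example}
Let $d=3$ and $\m=(x,y,z)$. Put
\[
f=x^2z-y^3,\qquad g=yz^2,\qquad h=z^3,\qquad P=(f,g,h)+\m^4 .
\]
Then $P$ is a special $*$-simple ideal, and $P^2$ is not complete.
\end{example}

\begin{proof}
Let $u=y/x$ and $v=z/x$, and let $R_1=R[\m/x]_{(x,u,v)}$. The three cubics have no common zero on the line $x=0$, and the transform of $P$ in $R[\m/x]$ is $(x,v-u^3,u^7)$. Its localization $J\subset R_1$ is a special $*$-simple ideal $P_{R_1R_7}$ of order one, cf.\ \cite[Fact~2.10]{HKT}.

Take $A=R_1/J=k[u]/(u^7)$ in Setting~\ref{set}, where $v$ maps to $u^3$. The ten monomials of degree at most three in $u,v$ span $A$, so $\lambda(\m^3/N_3)=7=\lambda(\m^3/P)$. Hence $P=N_3$, and $P$ is complete by Lemma~\ref{kernel}. The six monomials of degree at most two map to $1,u,u^2,u^3,u^4,u^6$, which are linearly independent. So no ideal of order less than three has complete transform $J$. By Fact~\ref{lipman}, $P=P_{RR_7}$.

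The identity $(xz^5)^2=fh^3+g^3h$ shows that $xz^5$ is integral over $P^2$. It does not lie in $P^2$, because the forms of degree six of $P^2$ involve only even powers of $x$.
\end{proof}

\begin{thebibliography}{CGM}

\bibitem[CGL]{CGL} A. Campillo, G. Gonzalez-Sprinberg and M. Lejeune-Jalabert, \emph{Clusters of infinitely near points}, Math. Ann. 306 (1996), 169--194.

\bibitem[CGM]{CGM} A. Campillo, G. Gonzalez-Sprinberg and F. Monserrat, \emph{Configurations of infinitely near points}, arXiv:0812.0062.

\bibitem[CTV]{CTV} M. V. Catalisano, N. V. Trung and G. Valla, \emph{A sharp bound for the regularity index of fat points in general position}, Proc. Amer. Math. Soc. 118 (1993), 717--724.

\bibitem[CDR]{CDR} A. Conca, E. De Negri and M. E. Rossi, \emph{Integrally closed and componentwise linear ideals}, Math. Z. 265 (2010), 715--734; arXiv:0801.3373.

\bibitem[CH]{CH} A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

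\bibitem[DC]{DC} C. D'Cruz, \emph{Integral closedness of $MI$ and the formula of Hoskin and Deligne for finitely supported complete ideals}, J. Algebra 304 (2006), 613--632.

\bibitem[HK]{HK} W. Heinzer and M.-K. Kim, \emph{The Rees valuations of complete ideals in a regular local ring}, arXiv:1404.1524.

\bibitem[HKT]{HKT} W. Heinzer, M.-K. Kim and M. Toeniskoetter, \emph{Finitely supported $*$-simple complete ideals in a regular local ring}, arXiv:1308.6613.

\bibitem[L1]{L} J. Lipman, \emph{On complete ideals in regular local rings}, in: Algebraic Geometry and Commutative Algebra in Honor of Masayoshi Nagata, Vol.~I, Kinokuniya, Tokyo, 1988, 203--231.

\bibitem[L2]{L2} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

\bibitem[L3]{L3} J. Lipman, \emph{Cohen--Macaulayness in graded algebras}, Math. Res. Lett. 1 (1994), 149--157.

\bibitem[SH]{SH} I. Swanson and C. Huneke, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

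\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra}, Vol.~II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
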